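\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\sg}{\sigma}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Alexandrov's inequality]{A short proof of Alexandrov's
inequality for singular Liouville-type equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification:} 35B45, 35J75, 35R45, 30F45.}

\begin{abstract}
We give a short proof of the theorem of Bartolucci and Castorina on Alexandrov's
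isoperimetric inequality for weak subsolutions of a singular Liouville-type equation,
including the case of equality. The proof rests on one energy estimate, which is used
once for the inequality and once for the equality. It needs neither Huber's
inequality, nor rearrangements, nor any information about level curves.
\end{abstract}

\maketitle

\noindent{\bf Keywords}: Liouville-type equations, isoperimetric inequalities,
measure data, spherical cones.

\section{Introduction}

Let $\om\subset\R^2\simeq\C$ be a smooth bounded domain with Green's function
$G_\om$, and let $\omega=\omega_+-\omega_-$ be the Jordan decomposition of a finite
signed measure on $\om$. Given harmonic functions $h_\pm$, put
\begin{equation}\label{frep}
f=f_+-f_-,\qquad f_\pm(x)=h_\pm(x)+\int_\om G_\om(x,y)\,d\omega_\pm(y),
\end{equation}
so that $-\Delta f=\omega$. For a measurable function $K$, we consider subsolutions of
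\begin{equation}\label{liou}
-\Delta u=2Ke^{f+u}\quad\mbox{in }\om,
\end{equation}
and the length and area of a subdomain $E$ in the metric $e^{f+u}|dz|^2$,
$$
L(\pa E)=\int_{\pa E}e^{\frac{f+u}{2}}d\ell,\qquad M(E)=\int_E e^{f+u}dx .
$$
For analytic data, Bandle \cite{Ban} derived from \eqref{liou} a sharp inequality
between $L$ and $M$, which is a form of Alexandrov's isoperimetric inequality
\cite{Ale}. Bartolucci and Castorina \cite{BC} extended it to the weak setting and
described the case of equality. The purpose of this note is to give a simpler proof of
their theorem. We first fix the terminology.

\begin{definition}
A \underline{simple} domain is the interior of a rectifiable Jordan curve. For a
finite set $S\subset\om$, we write $u\in W^{2,p,\loc}_\loc(\om\setminus S)$ for some
$p>2$ if each open $U\Subset\om\setminus S$ admits an exponent $p_U>2$ with
$u\in W^{2,p_U}(U)$.
\end{definition}

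\begin{definition}
For $K_0\geq0$ and $E\Subset\om$ we set, with $U$ ranging over Borel sets,
$$
\KK_+(E;K_0)=\sup_{U\subseteq E}\Big\{\frac12\,\omega(U)+\int_U(K-K_0)e^{f+u}dx\Big\}.
$$
\end{definition}

As in \cite{BC}, we assume that $\omega_+(\{x\})<4\pi$ for all $x\in\om$, and we denote
by $S_{2\pi}$ the finite set where $\omega_+(\{x\})\geq2\pi$. Then
$e^f\in L^{q_0}_\loc(\om)$ for some $q_0>1$, and each open
$U\Subset\om\setminus S_{2\pi}$ admits $p_0>2$ with $e^f\in L^{p_0}(U)$, see Lemma
\ref{lemexp}. For such exponents, the hypothesis on $K$ is that
\begin{equation}\label{hypK}
K\in L^s_\loc(\om)\mbox{ for some }s>\frac{q_0}{q_0-1},\qquad
K\in L^n(U)\mbox{ for some }n>\frac{2p_0}{p_0-2},
\end{equation}
where $p_0$ and $n$ may depend on $U$. The following is \cite[Theorem 1.5]{BC}, with
one correction which is explained in Remark \ref{remal}.

\begin{theorem}\label{thm1}
Let $K_0\geq0$ and let $f$ and $K$ be as above. Suppose that one of the following holds:

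\noindent$(i)$ $u\in L^1(\om)$, $Ke^{f+u}\in L^1(\om)$, and \eqref{liou} holds in the
sense of distributions;

\noindent$(ii)$ $u\in W^{2,p,\loc}_\loc(\om\setminus S_{2\pi})\cap W^{2,q}_\loc(\om)$
for some $p>2$ and $q>1$, and $-\Delta u\leq2Ke^{f+u}$ a.e. in $\om$.

In case $(i)$, $u$ is a strong solution of \eqref{liou} and belongs to
$W^{2,p,\loc}_\loc(\om\setminus S_{2\pi})\cap W^{2,q}_\loc(\om)\cap L^\infty_\loc(\om)$
for some $p>2$ and $q\in(1,2)$. In either case, every simple domain $E\Subset\om$
satisfies $M(E)<\infty$ and
\begin{equation}\label{alex}
L^2(\pa E)\geq\big(4\pi-2\KK_+(E;K_0)-K_0M(E)\big)M(E).
\end{equation}
Equality holds if and only if $u$ is a strong solution of \eqref{liou} in $E$ and
$\rho=f+u$ satisfies
\begin{equation}\label{cone}
e^{\rho}=\frac{\tau^2\,|\Phi'|^2\,|\Phi|^{-2\al}}
{\Big(1+\frac{K_0\tau^2}{4(1-\al)^2}|\Phi|^{2(1-\al)}\Big)^2}\quad\mbox{in }E,
\end{equation}
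for some $\tau>0$, some $\al\in[0,1)$ and some conformal map $\Phi$ of $E$ onto the unit
disk $B_1$. In that case $\al=\frac1{2\pi}\KK_+(E;K_0)$.

\noindent$(iii)$ When $\omega\perp e^{f+u}dx$, equality holds if and only if, besides
these conditions, $K=K_0$ a.e. in $E$ and $\omega=4\pi\al\,\delta_{z_0}$ in $E$, where
$z_0=\Phi^{-1}(0)$. The last condition means that $f+2\al\log|\Phi|$ is harmonic in $E$,
and it gives $\al=\frac1{4\pi}\omega_+(E)$.
\end{theorem}

\begin{remark}\label{remal}
The statement in \cite{BC} has $\al=\frac1{4\pi}\omega_+(E)$ in all cases, whereas the
proof there works with $\al=\frac1{2\pi}\KK_+(E;K_0)$. The two values agree in case
$(iii)$. In general only the second one is correct, see section \ref{sec5}.
\end{remark}

The splitting of $\rho$ into $f$ and $u$ plays no role in our argument. Apart from the
regularity assertion, Theorem \ref{thm1} is a special case of the next statement.

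\begin{theorem}\label{thm2}
Let $E$ be a simple domain and let $\rho$ be the difference of two superharmonic
functions in a neighbourhood of $\overline E$. Put $L=\int_{\pa E}e^{\rho/2}d\ell$ and
$M=\int_Ee^\rho dx$. Suppose that $M<\infty$ and that
\begin{equation}\label{sub}
-\Delta\rho\leq2K_0e^\rho+\mu\quad\mbox{in }E,
\end{equation}
where $K_0\geq0$ and $\mu\geq0$ is a finite measure on $E$. Then
\begin{equation}\label{alex2}
L^2\geq\big(4\pi-\mu(E)-K_0M\big)M,
\end{equation}
with equality if and only if \eqref{cone} holds with $\al=\frac1{4\pi}\mu(E)<1$.
\end{theorem}

Here $\rho$ is defined outside a polar set. Such a set has zero length, so
$L\in(0,\infty]$ is well defined.

Let us compare the proof with the earlier ones. In \cite{Ban}, \cite{BC} and
\cite{BJL} (see also the exposition \cite{Bah}), the potential of $\mu$ is put into a
weight, and Huber's inequality \cite{Hub} for that weight is applied to the level sets
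of an auxiliary function. In the weak setting this requires a Sard lemma for Sobolev
functions, the co-area formula, and a proof that a weighted rearrangement is locally
Lipschitz. The case of equality then relies on the case of equality in Huber's theorem.
When $\rho$ is of class $C^2$ and $\mu=0$ there is a shorter argument, due to Suzuki
\cite{Suz} and refined in \cite{BCJL}, which works directly with two distribution
functions; see also \cite{GHM}. It still integrates over level curves, and the equality
is settled in \cite{BCJL} by the Gidas--Ni--Nirenberg theorem. For geometric proofs of the
inequality we refer to \cite{BZ} and \cite{Top}.

We keep the two distribution functions and the way in which Bandle and Suzuki integrate
their differential inequality, but we leave $\mu$ in the equation. We write $\rho=h+v$,
where $h$ is harmonic and $v$ is a Green potential. The function $v$ may be unbounded and
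discontinuous, yet its truncations satisfy an energy estimate, \eqref{energy} below, in
which $\mu$ appears only through its total mass. Since the weight $e^h$ is flat, the
Euclidean Sobolev inequality turns this estimate into the differential inequality, and
Huber's theorem comes out as the case $K_0=0$. If equality holds, the same estimate shows
that a certain function of $v$ is the torsion function of a disk, so that $v$ is radial.
To our knowledge this treatment of $\mu$ and of the equality case is new. The tools are
not: the use of truncations in place of level curves is Talenti's \cite{Tal}, their use
for measure data goes back to Boccardo and Gallou\"et \cite{BG}, and the variational
characterization of the torsion function is classical \cite{PS}.

Section \ref{sec2} contains three classical lemmas with their proofs, and section
\ref{sec3} the proofs of the two theorems. A geometric consequence is recorded in
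section \ref{sec4}, and section \ref{sec5} justifies Remark \ref{remal}.

\section{Preliminary estimates: exponential integrability and two flat
inequalities.}\label{sec2}

Let $\Gamma(x)=-\frac1{2\pi}\log|x|$. The first lemma follows Brezis and Merle \cite{BM}.
It is not needed for Theorem \ref{thm2}.

\begin{lemma}\label{lemexp}
Let $g\in L^1_\loc(\om)$ be such that $\sg=-\Delta g$ is a Radon measure. If $p>0$ and
$p\,\sg_+(\{x_0\})<4\pi$, then $e^{pg}$ is integrable near $x_0$.
\end{lemma}

\begin{proof}
Choose a disk $B\Subset\om$ about $x_0$ such that $c=\sg_+(B)<4\pi/p$. The function
$g-\Gamma*(\sg_+|_B)$ is subharmonic in $B$, hence bounded above near $x_0$. This
suffices if $c=0$. Otherwise Jensen's inequality gives, near $x_0$,
$$
e^{pg(x)}\leq \frac Cc\int_B|x-y|^{-\frac{pc}{2\pi}}\,d\sg_+(y),
$$
which is integrable because $\frac{pc}{2\pi}<2$.
\end{proof}

In the rest of this section $E$ is a simple domain, $G$ is its Green's function,
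$\phi:B_1\to E$ is a Riemann map, and $P$ is the Poisson integral in $B_1$. We use two
textbook facts.

(a) The map $\phi$ extends to a homeomorphism of the closures, $\phi'$ lies in the Hardy
space $H^1$, and arc length on $\pa E$ corresponds to $|\phi'|\,d\theta$. In particular
$\log|\phi'|\in L^1(\pa B_1)$ and $\log|\phi'|\leq P[\log|\phi'|]$ in $B_1$. See
\cite[Chapters 2 and 3]{Dur}.

(b) If $\rho$ is the difference of two superharmonic functions near $\overline E$, then
$\rho\circ\phi\in L^1(\pa B_1)$, and the Poisson--Jensen formula
\cite[Theorem 4.5.1]{Ran} gives, a.e. in $E$,
\begin{equation}\label{PJ}
\rho=h+v,\qquad h\circ\phi=P[\rho\circ\phi],\qquad v(x)=\int_EG(x,y)\,d\sg(y),
\end{equation}
where $\sg$ is the restriction of $-\Delta\rho$ to $E$. The harmonic function $h$ does
not depend on the choice of $\phi$.

The next inequality and its power series proof are due to Carleman \cite{Car}.

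\begin{lemma}\label{lemcar}
Let $\rho$ and $h$ be as in \eqref{PJ} and let $L=\int_{\pa E}e^{\rho/2}d\ell$. Then
$4\pi\int_Ee^h\leq L^2$. The two sides are finite and equal if and only if
$e^h=R^2|\Phi'|^2$ for some $R>0$ and some conformal map $\Phi$ of $E$ onto $B_1$.
\end{lemma}

\begin{proof}
Let $g=\sum c_nz^n$ be holomorphic in $B_1$ with $|g|^2=e^{h\circ\phi/2}|\phi'|$, and let
$k=e^{\rho\circ\phi/2}|\phi'|$ on $\pa B_1$. By (a) and Jensen's inequality,
$|g|^2\leq\exp P[\log k]\leq P[k]$. Hence $2\pi\sum|c_n|^2\leq\int k\,d\theta=L$, and by
the Cauchy--Schwarz inequality,
$$
\int_Ee^h=\int_{B_1}|g^2|^2
=\pi\sum_{n\geq0}\frac1{n+1}\Big|\sum_{j=0}^nc_jc_{n-j}\Big|^2
\leq\pi\Big(\sum_{n\geq0}|c_n|^2\Big)^2\leq\frac{L^2}{4\pi}.
$$
If $L<\infty$ and equality holds, then $c_0c_n=c_1c_{n-1}$ for all $n\geq1$. As
$c_0\neq0$, we get $g=c_0/(1-\lambda z)$ with $|\lambda|<1$. Thus $g^2=T'$ for a M\"obius
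map $T$ of $B_1$ onto a disk, which we may centre at $0$. If $R$ is its radius, we take
$\Phi=R^{-1}\,T\circ\phi^{-1}$.

Conversely, if $e^h=R^2|\Phi'|^2$, choose $\phi=\Phi^{-1}$. Then $|g|^2\equiv R$, and
taking radial limits we find $k=R$ a.e. So $L=2\pi R$, while $\int_Ee^h=\pi R^2$.
\end{proof}

The last lemma is the sharp Sobolev inequality for a flat metric. The kernel in its proof
is a complex form of H\'elein's calibration \cite{Hel}, and the counting of preimages is
in the spirit of \cite{BP}.

\begin{lemma}\label{lemsob}
If $h$ is harmonic in $E$, $e^h\in L^1(E)$ and $0\leq w\in W^{1,2}_0(E)$, then
$$
4\pi\int_Ew^2e^h\leq\Big(\int_E|\nabla w|\,e^{h/2}\Big)^2 .
$$
\end{lemma}

\begin{proof}
The kernel $J(z)=\bar z/z$ satisfies $|J|=1$ and $\bar\pa^2J=\bar\pa(1/z)=\pi\delta_0$.
So, for real $W\in C_c^\infty(\C)$,
\begin{equation}\label{sob}
\pi\int W^2=-\int\bar\pa W\,(J*\bar\pa W)\leq\Big(\int|\bar\pa W|\Big)^2
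=\frac14\Big(\int|\nabla W|\Big)^2 .
\end{equation}
Since $e^{h/2}\in L^2(E)$, by density and Fatou's lemma we may assume that
$0\leq w\in C_c^\infty(E)$. Take $F$ holomorphic in $E$ with $|F'|^2=e^h$ and put
$W(y)=\sum_{F(z)=y}w(z)$. As $F$ is a local diffeomorphism, a partition of unity shows that
$W\in C_c^\infty(\C)$. Moreover,
$$
W(y)^2\geq\sum_{F(z)=y}w(z)^2,\qquad
|\nabla W(y)|\leq\sum_{F(z)=y}\frac{|\nabla w(z)|}{|F'(z)|}.
$$
Insert these bounds in \eqref{sob} and change variables; the Jacobian of $F$ is $e^h$.
\end{proof}

\section{The proof of Theorems \ref{thm2} and \ref{thm1}.}\label{sec3}

\noindent{\bf The proof of Theorem \ref{thm2}.}
Write $\rho=h+v$ as in \eqref{PJ}. In Steps 1--3 we may assume that $L<\infty$, so that
$e^h\in L^1(E)$ by Lemma \ref{lemcar}. Put $a=\mu(E)$ and, for $t\geq0$,
$$
A(t)=\int_{\{v>t\}}e^h,\qquad m(t)=\int_{\{v>t\}}e^{\rho},\qquad
N=a+2K_0m,\qquad Q=am+K_0m^2 .
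$$
These functions are nonnegative and nonincreasing, and $A,m\to0$ as $t\to\infty$. Since
$e^\rho=e^ve^h$, for $0\leq s\leq t$ we have
\begin{equation}\label{Am}
m(s)-m(t)\geq e^s\big(A(s)-A(t)\big),\qquad
\int_t^\infty e^\lambda A(\lambda)\,d\lambda=m(t)-e^tA(t).
\end{equation}

\medskip
\noindent{\bf Step 1. The energy estimate.}
Let $\chi\geq0$ be a bounded and integrable Borel function on $\R$ which vanishes on
$(-\infty,0)$, and let $\Theta(t)=\int_0^t\chi$. We claim that
\begin{equation}\label{energy}
\Theta(v)\in W^{1,2}_0(E)\qquad\mbox{and}\qquad
\int_E|\nabla\Theta(v)|^2\leq\int_0^\infty\chi^2N\,dt .
\end{equation}
Extend $\sg$ and $\mu$ by zero outside $E$, let $\eta_j$ be standard mollifiers, and let
$v_j\in W^{1,2}_0(E)$ solve $-\Delta v_j=\eta_j*\sg$ in $E$. Set $G(x,y)=0$ for
$y\notin E$. Then $H(x,y)=G(x,y)-\Gamma(x-y)$ is continuous in $y\in\R^2$ for each
$x\in E$, and therefore
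$$
v_j(x)=\eta_j*(\Gamma*\sg)(x)+\int_{\R^2}H(x,y)\,(\eta_j*\sg)(y)\,dy\longrightarrow v(x)
\quad\mbox{for a.e. }x\in E.
$$
Let $\Xi(t)=\int_0^t\chi^2$. Testing the equation with $\Xi(v_j)\geq0$ and using
\eqref{sub}, we get
$$
\int_E|\nabla\Theta(v_j)|^2=\int_E\Xi(v_j)\,(\eta_j*\sg)
\leq a\,\Xi(\infty)+2K_0\int_E\Xi(v_j)\,\big(\eta_j*(e^\rho1_E)\big).
$$
As $\Xi$ is bounded and continuous and $\eta_j*(e^\rho1_E)\to e^\rho$ in $L^1(E)$, the
right hand side tends to
$$
a\,\Xi(\infty)+2K_0\int_E\Xi(v)e^\rho=\int_0^\infty\chi^2N\,dt .
$$
Thus $\Theta(v_j)$ is bounded in $W^{1,2}_0(E)$ and converges a.e. to $\Theta(v)$, and
\eqref{energy} follows by weak lower semicontinuity.

\medskip
\noindent{\bf Step 2. The inequality.}
For $0\leq s<t$, take $\chi=1_{(s,t)}$ and $w=\Theta(v)$. Then $w=0$ on $\{v\leq s\}$ and
$w=t-s$ on $\{v>t\}$, so $\nabla w=0$ a.e. on these sets. Lemma \ref{lemsob}, the
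Cauchy--Schwarz inequality and \eqref{energy} give
$$
4\pi(t-s)^2A(t)\leq\int_E|\nabla w|^2\int_{\{s<v\leq t\}}e^h
\leq(t-s)N(s)\big(A(s)-A(t)\big).
$$
Divide by $(t-s)^2$ and let $t\searrow s$, where $s$ is a point at which the monotone
functions $A$ and $m$ are differentiable. In view of \eqref{Am}, we obtain
\begin{equation}\label{diff}
4\pi e^sA\leq-e^sNA'\leq-Nm'=-Q'\quad\mbox{for a.e. }s>0 .
\end{equation}
Since $Q$ is nonincreasing and nonnegative, it follows that for all $t\geq0$,
\begin{equation}\label{int}
4\pi\int_0^te^sA\,ds\leq Q(0)-Q(t),\qquad 4\pi\int_t^\infty e^sA\,ds\leq Q(t).
\end{equation}
Now $e^v\leq1+(e^v-1)^+$ and $\int_E(e^v-1)^+e^h=\int_0^\infty e^sA\,ds$. Hence, by Lemma
\ref{lemcar} and \eqref{int},
\begin{equation}\label{chain}
4\pi M\leq4\pi\int_Ee^h+4\pi\int_0^\infty e^sA\,ds\leq L^2+Q(0)\leq L^2+aM+K_0M^2,
\end{equation}
which is \eqref{alex2}.

\medskip
\noindent{\bf Step 3. Equality implies \eqref{cone}.}
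Suppose that equality holds throughout \eqref{chain}. Then $v\geq0$ a.e.,
$4\pi\int_0^\infty e^sA\,ds=Q(0)$, and $e^h=R^2|\Phi'|^2$ as in Lemma \ref{lemcar}. If
$a=K_0=0$, then $Q=0$, so $v=0$ a.e. and \eqref{cone} holds with $\al=0$ and $\tau=R$.

Otherwise the last equality in \eqref{chain} gives $m(0)=M$. So $v>0$ a.e. and
$A_0:=A(0)=\pi R^2$. The two inequalities in \eqref{int} add up to an equality, hence both
are equalities:
\begin{equation}\label{first}
Q(t)=4\pi\int_t^\infty e^sA\,ds=4\pi\big(m(t)-e^tA(t)\big)\quad\mbox{for all }t\geq0 .
\end{equation}
In particular equality holds in \eqref{diff}, and $-NA'=4\pi A$ a.e. Moreover $A$ is
Lipschitz. Indeed, $e^\lambda A(\lambda)\leq m(s)$ for $\lambda\geq s$, so for $s<t$,
$$
\big(a+K_0m(s)\big)\big(m(s)-m(t)\big)\leq Q(s)-Q(t)\leq4\pi m(s)(t-s),
$$
and therefore $A(s)-A(t)\leq m(s)-m(t)\leq\frac{4\pi M}{a+K_0M}(t-s)$.

We can thus apply \eqref{energy} with $\chi=-A'$ on $(0,\infty)$. The function
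$w=A_0-A(v)$ lies in $W^{1,2}_0(E)$, and
$$
\int_E|\nabla w|^2\leq\int_0^\infty(A')^2N=-4\pi\int_0^\infty AA'=2\pi A_0^2,\qquad
\int_Ewe^h=-\int_0^\infty AA'=\frac{A_0^2}2 .
$$
We compare $w$ with $w_0=A_0(1-|\Phi|^2)$. Passing to $B_1$ by means of $\Phi$, we see that
$w_0\in W^{1,2}_0(E)$, that $\int_E|\nabla w_0|^2=2\pi A_0^2$, and that
$\int_E\nabla w\cdot\nabla w_0=4\pi\int_Ewe^h$. Consequently,
$$
\int_E|\nabla(w-w_0)|^2\leq2\pi A_0^2-4\pi A_0^2+2\pi A_0^2=0,
$$
that is,
\begin{equation}\label{radial}
A(v)=A_0|\Phi|^2\quad\mbox{a.e. in }E.
\end{equation}

It remains to solve an ordinary differential equation. Let
$y(r)=\int_{\{|\Phi|<r\}}e^\rho$. If $A(t)=A_0r^2$, then \eqref{radial} and the monotonicity
of $A$ show that $\{|\Phi|<r\}\subseteq\{v>t\}$ up to a null set. The integral of $e^h$ is
the same over both sets, so they agree up to a null set and $m(t)=y(r)$. Hence
$m(v)=y(|\Phi|)$ a.e. Put $\beta=1-\frac a{4\pi}$. Evaluating \eqref{first} at $t=v$ and using
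$e^\rho=e^vR^2|\Phi'|^2$, we find
\begin{equation}\label{dens}
e^\rho=\frac{\big(4\pi\beta-K_0y(r)\big)\,y(r)}{4\pi^2r^2}\,|\Phi'|^2
\quad\mbox{a.e. in }E,\qquad r=|\Phi| .
\end{equation}
In particular $\beta>0$. Integrating \eqref{dens} in polar coordinates, we see that $y$ is
of class $C^1$ on $(0,1)$ and that $2\pi ry'=(4\pi\beta-K_0y)y$. This equation is linear in
$1/y$, and it gives $1/y=\frac{K_0}{4\pi\beta}+Cr^{-2\beta}$. Here $C>0$, because $y$ is
strictly increasing. Writing $C=\frac{\beta}{\pi\tau^2}$, we have
\begin{equation}\label{y}
y(r)=\frac{\pi\tau^2r^{2\beta}}{\beta(1+\gamma r^{2\beta})},\qquad
4\pi\beta-K_0y(r)=\frac{4\pi\beta}{1+\gamma r^{2\beta}},\qquad
\gamma=\frac{K_0\tau^2}{4\beta^2},
\end{equation}
and \eqref{dens} becomes \eqref{cone} with $\al=1-\beta=\frac a{4\pi}$.

\medskip
\noindent{\bf Step 4. The converse.}
Suppose that \eqref{cone} holds with $\al=\frac a{4\pi}<1$. Put $\beta=1-\al$, define $\gamma$
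as in \eqref{y} and let $R=\frac\tau{1+\gamma}$. The function
$$
\rho-\log\big(R^2|\Phi'|^2\big)=-2\al\log|\Phi|+2\log\frac{1+\gamma}{1+\gamma|\Phi|^{2\beta}}
$$
is superharmonic in $E$, has Riesz measure $\sg$, and tends to $0$ at $\pa E$. It is
therefore the Green potential $v$. Thus $e^h=R^2|\Phi'|^2$, and $L=2\pi R$ by Lemma
\ref{lemcar}. Integrating \eqref{cone} gives $M=y(1)$ with $y$ as in \eqref{y}, and so
$(4\pi\beta-K_0M)M=4\pi^2R^2=L^2$.\hfill$\square$

\bigskip
\noindent{\bf The proof of Theorem \ref{thm1}.}
By \eqref{hypK} and H\"older's inequality, $Ke^f\in L^r_\loc(\om)$ for some $r>1$, and each
open $U\Subset\om\setminus S_{2\pi}$ admits $p>2$ with $Ke^f\in L^p(U)$. In case $(i)$ the
measure $\Delta u$ has no atoms, so $e^u\in L^t_\loc(\om)$ for all $t<\infty$ by Lemma
\ref{lemexp}. Hence $\Delta u\in L^q_\loc(\om)$ for $1<q<\min\{r,2\}$. By the
Calder\'on--Zygmund theorem \cite[Theorem 9.9]{GT} and Weyl's lemma,
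$u\in W^{2,q}_\loc(\om)\subset C^0(\om)$, and $u$ is a strong solution. Since $u$ is locally
bounded, $\Delta u\in L^p(U)$ for $U$ and $p$ as above, and the same theorem gives
$u\in W^{2,p,\loc}_\loc(\om\setminus S_{2\pi})$.

In both cases, then, $u$ is continuous and $\Delta u\in L^q_\loc(\om)$. So $M(E)<\infty$, and
$\rho=f+u$ is the difference of two superharmonic functions near $\overline E$. Consider
the finite signed measure $\kappa=\omega+2(K-K_0)e^\rho dx$ on $E$. We have
\begin{equation}\label{kappa}
-\Delta\rho-2K_0e^\rho\leq\kappa\leq\kappa_+,\qquad\kappa_+(E)=2\KK_+(E;K_0),
\end{equation}
and the first inequality is an equality exactly when $u$ solves \eqref{liou} in $E$.
Theorem \ref{thm2} with $\mu=\kappa_+$ gives \eqref{alex}.

For the equality, note that by differentiation \eqref{cone} implies
\begin{equation}\label{curv}
-\Delta\rho-2K_0e^\rho=4\pi\al\,\delta_{z_0}\quad\mbox{in }E,\qquad z_0=\Phi^{-1}(0).
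\end{equation}
If equality holds in \eqref{alex}, then \eqref{cone} holds with $4\pi\al=\kappa_+(E)$. The
first and the last of the three measures in \eqref{kappa} then have the same mass. So all
three coincide, and $u$ solves \eqref{liou} in $E$. Conversely, if $u$ solves \eqref{liou} in
$E$ and \eqref{cone} holds, then $\kappa=4\pi\al\,\delta_{z_0}$. Thus
$4\pi\al=\kappa_+(E)=2\KK_+(E;K_0)$, and Theorem \ref{thm2} gives equality in \eqref{alex}.

Finally, in the case of equality we have just seen that
$$
\omega=4\pi\al\,\delta_{z_0}+2(K_0-K)e^{\rho}dx\quad\mbox{in }E.
$$
If $\omega\perp e^\rho dx$, the last term vanishes, which proves $(iii)$.\hfill$\square$

\section{Application to surfaces of bounded curvature.}\label{sec4}

In an isothermal chart $\om$, a surface of bounded curvature has a metric $e^\rho|dz|^2$,
where $\rho$ is the difference of two superharmonic functions, and its curvature is the
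measure $\KK=-\frac12\Delta\rho$, see \cite{Res}. It has no cusps if $\KK(\{x\})<2\pi$ for
all $x$. In \cite[Theorem 4.7]{BC} the case of equality in Alexandrov's inequality is
described when the density of $\KK$ satisfies \eqref{hypK}. Theorem \ref{thm2} shows that this
assumption can be dropped.

\begin{corollary}
Suppose that there are no cusps. Let $K_0\geq0$, let $E\Subset\om$ be simple, and put
$\KK_+(E;K_0)=(\KK-K_0e^\rho dx)_+(E)$. Then \eqref{alex} holds for the metric
$e^\rho|dz|^2$, with equality if and only if $E$ is a spherical cone, in the sense that
\eqref{cone} holds for some $\al\in[0,1)$.
\end{corollary}

\begin{proof}
The area of $E$ is finite by Lemma \ref{lemexp}. Apply Theorem \ref{thm2} with
$\mu=2(\KK-K_0e^\rho dx)_+$, and observe that \eqref{cone} forces $4\pi\al=\mu(E)$ by
\eqref{curv}.
\end{proof}

\section{An example.}\label{sec5}

Let $\om$ be the disk of radius $2$ about the origin, let $E=B_1$ and $K_0=0$, and take
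$$
\omega=dx,\qquad f=1-\frac{|x|^2}4,\qquad u=-f,\qquad K=-\frac12 .
$$
Then $u$ solves \eqref{liou}, the hypotheses of Theorem \ref{thm1} are satisfied, and
$\KK_+(E;0)=0$. The metric is Euclidean, so equality holds in \eqref{alex}, and \eqref{cone}
holds with $\al=0$. On the other hand $\frac1{4\pi}\omega_+(E)=\frac14$, and for
$\al=\frac14$ the right hand side of \eqref{cone} is unbounded. Outside case $(iii)$,
therefore, one cannot in general take $\al=\frac1{4\pi}\omega_+(E)$.

\end{document}
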